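\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\t{\mathbf{t}}
\DeclareMathOperator{\Diam}{Diam}

\title{Khintchine's theorem for self-conformal sets with overlaps: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A conformal iterated function system is called approximation regular if the images of each point of its attractor obey an analogue of Khintchine's theorem. Baker proved that the open set condition implies this property. He asked whether exact overlaps are the only obstruction, and how the property is related to dimension and to absolute continuity. In this paper we give a necessary and sufficient condition for approximation regularity, valid for every conformal system in $\R^d$. Unless the attractor lies in a $C^1$ submanifold of its own dimension, the condition is that the Hausdorff and similarity dimensions agree. When the attractor has positive Hausdorff measure, approximation regularity forces the natural measure to be absolutely continuous.

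Together with the recent solution of the exact overlaps conjecture, this shows that for self-similar systems on the line of similarity dimension at most one, exact overlaps are the only obstruction. We show that this fails for similarity dimensions arbitrarily close to one. We also determine the approximation regular members of a model family in terms of continued fractions, and prove a Khintchine theorem for typical translation parameters.
\end{abstract}

\section{Introduction}
An \emph{iterated function system} (IFS) is a finite family $\Phi=\{\phi_i\}_{i\in\D}$ of contractions of a closed subset of $\R^d$. Its \emph{attractor} is the non-empty compact set $X$ satisfying $X=\bigcup_{i}\phi_i(X)$. Much of the difficulty in describing $X$ comes from overlaps between the sets $\phi_i(X)$. In \cite{Bak} Baker proposed measuring these overlaps with the tools of metric number theory.

The model is Khintchine's theorem. If $\Psi$ is decreasing and $\sum_q q\Psi(q)=\infty$, then almost every real $x$ satisfies $|x-p/q|\le\Psi(q)$ for infinitely many $(p,q)$. For an IFS the rationals are replaced by the images of a point $z\in X$. Let $\D^*$ be the set of finite words. For $I=(i_1,\ldots,i_n)$ write $|I|=n$, $\phi_I=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$, $X_I=\phi_I(X)$ and $r_I=\Diam(X_I)$. Given $\Psi:\D^*\to\R_{\ge0}$, let
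$$W(\Psi,z):=\{x\in X: x\in B(\phi_I(z),\Psi(I))\textrm{ for infinitely many }I\in\D^*\}.$$
If the images of $z$ are well spread out, then $W(\Psi,z)$ should be large whenever the relevant volume sum diverges. Our aim is to determine the conformal systems for which this is so.
\\

\noindent\textbf{Notation.} We write $f\lesssim g$ if $f=\O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Balls are closed, and decreasing means non-increasing. Lebesgue measure is denoted by $\L$, Hausdorff measure by $\H^\sigma$, and Hausdorff content by $\H^\sigma_\infty$.

\subsection{Self-conformal sets and approximation regularity}
We call $\Phi$ \emph{conformal} if each $\phi_i$ extends to an injective $C^{1+\alpha}$ contraction defined on a connected open neighbourhood of $X$, and every differential $\phi_i'(x)$ is a linear similarity. We always assume that $X$ has more than one point. Three numbers are attached to such a system:
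\begin{itemize}
\item the Hausdorff dimension $\delta=\dim_H(X)$, which is positive;
\item the \emph{similarity dimension} $s$, which is the zero of $\sigma\mapsto\lim_n\frac1n\log\sum_{|I|=n}r_I^\sigma$;
\item the least dimension $k$ of an embedded $C^1$ submanifold of $\R^d$ containing $X$.
\end{itemize}
They satisfy $\delta\le\min\{s,k\}$. On the line $k=1$.

For $\theta:\N\to\R_{\ge0}$ put $\Psi_\theta(I)=r_I^{s/\delta}\theta(|I|)$. Since $\sum_{|I|=n}r_I^s\asymp1$, the volume sum $\sum_I\Psi_\theta(I)^\delta$ diverges exactly when
\begin{equation}\label{div}
\sum_{n=1}^\infty\theta(n)^\delta=\infty .
\end{equation}
Following \cite{Bak}, we call $(\Phi,z)$ an \emph{approximation regular pair} if, for every decreasing $\theta$ satisfying \eqref{div}, the set $W(\Psi_\theta,z)$
\begin{itemize}
\item has full $\H^\delta$ measure in $X$, in the case $\H^\delta(X)>0$;
\item has Hausdorff dimension $\delta$, in the case $\H^\delta(X)=0$.
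\end{itemize}
The system $\Phi$ is \emph{approximation regular} if this holds for every $z\in X$.

\begin{thm}[Baker \cite{Bak}]\label{baker}
Every conformal IFS satisfying the open set condition is approximation regular.
\end{thm}

The case of the middle third Cantor set goes back to Levesley, Salp and Velani \cite{LSV}. Under the open set condition, Allen and B\'ar\'any \cite{AB} extended Theorem \ref{baker} to the measures $\H^\sigma$, and the counting theorem of Huang, Li and Velani \cite{HLV} dispenses with monotonicity. For overlapping systems, Baker \cite{Mem} obtained full measure statements for the natural measure and for several parameterised families. Daviaud \cite{Dav} computed the dimension of $W(r_I^\tau,z)$, $\tau\ge1$, when $\delta=s$.

In the other direction, Baker showed that there is no approximation regular pair if $\Phi$ has an \emph{exact overlap}, that is, if $\phi_I=\phi_J$ for some $I\ne J$. He closed \cite{Bak} by asking whether this is the only obstruction, and whether approximation regularity can be related to the dimension of $X$ or to absolute continuity. We answer both questions.

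\subsection{Statement of results}
For $z\in X$ and $N\in\N$ let
$$U_N(z):=X\cap\bigcup_{1\le |I|\le N}B\Big(\phi_I(z),\big(r_I^s/N\big)^{1/\delta}\Big).$$
This is a finite union of balls whose total $\delta$-dimensional volume is comparable to one. Our main theorem makes no separation assumption.

\begin{thm}\label{main}
Let $\Phi$ be a conformal IFS.
\begin{enumerate}
\item If $\delta=s$, then $\Phi$ is approximation regular, and the monotonicity of $\theta$ is not needed.
\item If $\delta<\min\{s,k\}$, then there is no approximation regular pair.
\item In every case, and in particular in the remaining case $\delta=k<s$, the pair $(\Phi,z)$ is approximation regular if and only if
\begin{align}
&\liminf_{N\to\infty}\H^\delta(U_N(z))>0&&\textrm{when }\H^\delta(X)>0,\label{crit1}\\
&\liminf_{N\to\infty}\H^\sigma_\infty(U_N(z))>0\ \textrm{ for all }\sigma\in(0,\delta)&&\textrm{when }\H^\delta(X)=0.\label{crit2}
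\end{align}
\end{enumerate}
\end{thm}

The open set condition implies $\delta=s$, so Theorem \ref{main} contains Theorem \ref{baker}. Statement 1 is essentially a combination of \cite{Mem,Dav,HLV}, and we include a short proof for completeness. The new content is in statements 2 and 3. Statement 2 says that approximation regularity forces $\delta=\min\{s,k\}$, and it gives the following.

\begin{cor}
Suppose that $s\le k$, or that $\delta$ is not an integer. Then $\Phi$ is approximation regular if and only if $\delta=s$. If $\delta\neq s$, no pair is approximation regular.
\end{cor}

The exact overlaps conjecture on the line was recently proved by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. By \cite[Corollary 1.2]{KK}, an IFS of similarities of $\R$ with no exact overlap has $\delta=\min\{s,1\}$. An exact overlap always gives $\delta<s$. We obtain the next corollary, which is our only use of \cite{KK,OAI}.

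\begin{cor}\label{line}
An IFS of similarities of $\R$ with $s\le1$ is approximation regular if and only if it has no exact overlap.
\end{cor}

Example \ref{sharp} shows that $s\le1$ cannot be relaxed to $s\le1+\epsilon$. Our remaining results concern the case $\delta=k<s$. The \emph{natural measure} $\mu$ is the projection to $X$ of the Gibbs measure giving each word $I$ mass comparable to $r_I^s$.

\begin{thm}\label{ac}
If $\H^\delta(X)>0$ and some pair $(\Phi,z)$ is approximation regular, then $\mu$ and $\H^\delta|_X$ are mutually absolutely continuous.
\end{thm}

The converse is false. For $t\in(0,1)$ consider
$$\Phi_t:=\Big\{\frac x2,\ \frac{x+1}2,\ \frac{x+t}2,\ \frac{x+1+t}2\Big\}.$$
Its attractor is $[0,1+t]$, its natural measure has a Lipschitz density, and it has an exact overlap only when $t$ is rational. Baker \cite{Mem} showed that \eqref{div} suffices for all $\theta$, monotonic or not, precisely when $t$ is badly approximable. For decreasing $\theta$ he gave a sufficient condition, satisfied by almost every $t$. We find the exact condition.

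\begin{thm}\label{cf}
Let $t\in(0,1)$ be irrational, and let $q_0=1,q_1,q_2,\ldots$ be the denominators of its convergents. Then $\Phi_t$ is approximation regular if and only if
\begin{equation}\label{cfcond}
\liminf_{N\to\infty}\frac1N\sum_{j:\,q_j\le2^N}\min\Big\{\log\frac{q_{j+1}}{q_j},\ \log N\Big\}>0 .
\end{equation}
If \eqref{cfcond} fails, no pair is approximation regular.
\end{thm}

Finally, we show that failure is atypical.

\begin{thm}\label{typical}
Let $\{A_i\}_{i\in\D}$, $\#\D\ge2$, be linear similarities of $\R^d$ with $\|A_i\|<1/2$. For $\t=(t_i)\in(\R^d)^\D$ let $\Phi^\t=\{A_ix+t_i\}$, and let $\pi_\t:\D^\N\to\R^d$ be the coding map.
\begin{enumerate}
\item For each $\zeta\in\D^\N$, the pair $(\Phi^\t,\pi_\t(\zeta))$ is approximation regular for almost every $\t$.
\item If the $A_i$ generate a discrete subgroup of $GL_d(\R)$, then $\Phi^\t$ is approximation regular for almost every $\t$.
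\end{enumerate}
\end{thm}

The results for these families in \cite{Mem} also allow affine maps, but they apply to a class of functions that omits some decreasing ones, such as $\theta(n)^d=1/(n\log n)$.

\begin{remark}
Statement 2 of Theorem \ref{main} rests on an idea of Hochman \cite{Hoc}: if the points $\phi_I(z)$ continued to spread out at scales far below $r_I$, then $X$ would contain a sumset that is too large for it. He proved an entropy version for self-similar measures using his inverse theorem. We use Pl\"unnecke's inequality instead, together with a sumset lemma modelled on work of Feng and Wu \cite{FW}. The sufficiency of \eqref{crit1} is a ubiquity argument in the style of \cite{BDV}. Statement 3 and Theorem \ref{cf} are analogous to results of Kurzweil \cite{Kur} and of Fuchs and Kim \cite{FK} on circle rotations.
\end{remark}

Section \ref{examples} applies Theorem \ref{main} to examples and contains the proof of Theorem \ref{cf}. Theorem \ref{main} is proved in Section \ref{proof}, and Theorems \ref{ac} and \ref{typical} in Section \ref{second}. Section \ref{final} records what remains open.

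\section{Examples}\label{examples}
We begin with systems that have no exact overlap and no approximation regular pair, and whose similarity dimension is close to one.

\begin{example}\label{sharp}
Let $b\ge2$ be an integer and $t\in(0,1)$ a Liouville number. Let $\Phi$ consist of the maps $(x+j)/b$, $0\le j<b$, and the map $(x+t)/b$. Then $X=[0,1]$ and $s=\log(b+1)/\log b$, which tends to $1$ as $b\to\infty$. Since $t$ is irrational, the map $\phi_I$ determines first the positions in $I$ of the last map, and then the other digits. So there is no exact overlap.

Suppose that $|t-p/q|\le(b+1)^{-2N}$, and let $n\le N$. The points $\phi_I(z)$ with $|I|=n$ lie within $(b+1)^{-2N}$ of a set of $\O(qb^n)$ points. The corresponding intervals in $U_N(z)$ have radius $(b+1)^{-n}/N$. Hence
$$\L(U_N(z))\lesssim\frac1N\sum_{n\le N}\min\Big\{1,\ q\Big(\frac b{b+1}\Big)^n\Big\}\lesssim\frac{1+\log q}N .$$
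As $t$ is Liouville, the right hand side can be made arbitrarily small. Thus \eqref{crit1} fails for every $z$.
\end{example}

\begin{proof}[Proof of Theorem \ref{cf}]
Here $\delta=1$ and $s=2$. The points $\phi_I(z)$ with $|I|=n$, which we call points of level $n$, are
$$2^{-n}(p+qt+z),\qquad 0\le p,q<2^n .$$
Fix a large $N$. Each point of level $n\le N$ contributes to $U_N(z)$ an interval of length $\asymp4^{-n}/N$. Let $F_n$ be the sum of the indicator functions of these intervals, so that $\int F_n\asymp1/N$. Define $j(n)$ by $q_{j(n)}\le2^n<q_{j(n)+1}$. Call $n\in[1,N]$ \emph{good} if $q_{j(n)+1}\le2^nN$, and let $g_N$ be the number of good levels. We claim that, uniformly in $z$,
\begin{equation}\label{twosided}
\frac{g_N}N\lesssim\L(U_N(z))\lesssim\frac{g_N}N+\frac1{\log N}.
\end{equation}

For the upper bound, let $j=j(n)$. Replacing $t$ by its $j$th convergent shows that the points of level $n$ lie within $(q_jq_{j+1})^{-1}$ of a set of $\O(2^nq_j)$ points. So the support of $F_n$ has measure $\O(2^n/q_{j+1}+q_j2^{-n}/N)$. Summed over the levels with $j(n)=j$ that are not good, this is $\O(1/N)$. Such levels exist only if $q_j\le2^N$ and $q_{j+1}>Nq_j$, which happens for $\O(N/\log N)$ indices $j$. The good levels contribute $\O(g_N/N)$.

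For the lower bound, recall that $qt$ has distance at least $1/(2q_j)$ from $\mathbb Z$ when $0<q<q_j$. So the numbers $p+qt$ are $1/(2q_j)$-separated when $q$ ranges over $q_j$ consecutive integers. Cover $[0,2^m)$ either by one block of length $q_{j(m)+1}$, or by $\O(2^m/q_{j(m)})$ blocks of length $q_{j(m)}$. It follows that the number of points of level $m$ in an interval of length $\ell$ is
\begin{equation}\label{count}
\lesssim\min\big\{q_{j(m)+1}2^m\ell+1,\ \ 4^m\ell+2^m/q_{j(m)}\big\}.
\end{equation}
Let $n$ be good, let $n\le m\le N$, and take $\ell\asymp4^{-n}/N$. If $j(m)=j(n)$, the first bound is $\O(2^{m-n})$. If $j(m)>j(n)$, then $q_{j(m)}>2^n$ and the second bound is $\O(4^{m-n}/N+2^{m-n})$. Now $\int F_nF_m$ is at most a constant times $4^{n-m}/N$ times \eqref{count}. Therefore
$$\int F_nF_m\lesssim N^{-2}+2^{n-m}N^{-1}.$$
The function $F=\sum_{n\textrm{ good}}F_n$ thus satisfies $\int F\asymp g_N/N$ and $\int F^2\lesssim g_N/N$. The Cauchy--Schwarz inequality completes the proof of \eqref{twosided}.

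The good levels are the integers of $[1,N]$ that lie in
$$G=\bigcup_j\,[\log_2q_j-\log_2N,\ \log_2q_j).$$
Each component of $G$ has length at least $\log_2N$, so $g_N=\L(G\cap[0,N])+\O(N/\log N)$. The part of $G$ in $[\log_2q_j,\log_2q_{j+1})$ has measure $\min\{\log_2(q_{j+1}/q_j),\log_2N\}$. Hence \eqref{cfcond} is equivalent to $\liminf g_N/N>0$, and by \eqref{twosided} it is equivalent to \eqref{crit1} for each $z$.
\end{proof}

\begin{example}
If the partial quotients of $t$ grow at most polynomially, then $\log(q_{j+1}/q_j)\lesssim\log N$ throughout the sum in \eqref{cfcond}, and the condition holds. This covers almost every $t$, and also $t=e-2$. If the $j$th partial quotient is $2^j$, then the sum has $\O(\sqrt N)$ terms and the condition fails, although $t$ has irrationality exponent $2$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proof}
\subsection{Preliminaries}
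Let $\pi:\D^\N\to X$ be the coding map, and let $[I]$ be the set of sequences beginning with $I$. Fix $z\in X$ and a sequence $\zeta$ with $\pi(\zeta)=z$. Let $V$ be a sufficiently small open $\epsilon$-neighbourhood of $X$. Each $\phi_i$ maps $V$ into itself. The following consequences of bounded distortion are standard and need no separation; see \cite{MU,AKT,Bow}. We take $\alpha\le1$.
\begin{itemize}
\item There are $0<\lambda_0<\lambda_1<1$ such that
\begin{equation}\label{P1}
r_{IJ}\asymp r_Ir_J\qquad\textrm{and}\qquad\lambda_0^{|I|}\lesssim r_I\lesssim\lambda_1^{|I|}.
\end{equation}
\item For $x,y\in X$,
\begin{equation}\label{P2}
|\phi_I(x)-\phi_I(y)|\asymp r_I|x-y|.
\end{equation}
Every ball $B(x,r)$ with $x\in X$ and $r\le\Diam(X)$ contains some $X_J$ with $r_J\asymp r$.
\item For $x,y\in V$,
\begin{equation}\label{P3}
\|\phi_I'(x)\|\asymp r_I\qquad\textrm{and}\qquad\|\phi_I'(x)-\phi_I'(y)\|\lesssim r_I|x-y|^\alpha .
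\end{equation}
\item There is a probability measure $\P$ on $\D^\N$ with $\P([I])\asymp r_I^s$. The natural measure is $\mu=\P\circ\pi^{-1}$.
\end{itemize}
Let $\cN(E,\rho)$ be the number of cubes of the $\rho$-grid that meet $E$. We use two further results that hold without separation. The first, due to Falconer (see \cite[Lemma 5.1]{AKT}), is
\begin{equation}\label{box}
\cN(X,\rho)\lesssim\rho^{-\delta}\qquad(0<\rho\le1).
\end{equation}
The second is due to Angelevska, K\"aenm\"aki and Troscheit \cite[Theorem 2.1 and Proposition 2.2]{AKT}. If $\H^\delta(X)>0$, then $m:=\H^\delta|_X$ satisfies $m(B(x,r))\asymp r^\delta$ for $x\in X$ and bounded $r$. In this case the Lebesgue density theorem shows that for Borel $E\subset X$,
\begin{equation}\label{density}
\inf_J r_J^{-\delta}\,m(E\cap X_J)>0\quad\Longrightarrow\quad m(X\setminus E)=0 .
\end{equation}

We need two lemmas on limsup sets. The first is \cite[Lemma 5]{Spr}.

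\begin{lemma}\label{BC}
If $\nu$ is a finite measure and $\sum_n\nu(E_n)=\infty$, then
$$\nu(\limsup E_n)\ge\limsup_{Q\to\infty}\frac{(\sum_{n\le Q}\nu(E_n))^2}{\sum_{n,n'\le Q}\nu(E_n\cap E_{n'})}.$$
\end{lemma}

The second is in the spirit of Falconer's large intersection theorem \cite{Fal94} and of the mass transference principle \cite{BV}. We give a proof because $X$ need not be Ahlfors regular.

\begin{lemma}\label{transfer}
Let $x_l\in X$, $0<\rho_l\to0$ and $\sigma,\eta,c>0$. Suppose that
$$\H^\sigma_\infty\Big(B(x,r)\cap\bigcup_{l\ge l_0}B(x_l,\rho_l)\Big)\ge cr^\sigma$$
for all $l_0$, all $x\in X$ and all $r\le r_0:=\Diam(X)$. Then $W=X\cap\limsup B(x_l,\rho_l^{1+\eta})$ has Hausdorff dimension at least $\sigma/(1+\eta)$.
\end{lemma}

\begin{proof}
Suppose that $\H^v(W)=0$ for some $0<v<\sigma/(1+\eta)$. Fix $\kappa>0$ with $(50\kappa)^\sigma<c$. Cover $W$ by open sets $O_i$ of diameters $d_i>0$ with $\sum d_i^v\le(\kappa r_0)^v$. Call a ball $B(x,r)$ \emph{light} if
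$$\sum_{i:\,O_i\cap B(x,r)\ne\emptyset}d_i^v\le(\kappa r)^v .$$
Every ball of radius $r_0$ is light. We claim that each light ball $B(x,r)$, with $x\in X$ and $r\le r_0$, contains light balls $B(x_l,\rho_l^{1+\eta})$ with $l$ arbitrarily large.

Suppose not. Take $l_0$ large, and consider the balls $B(x_l,\rho_l)$, $l\ge l_0$, that meet $B(x,r/2)$. They lie in $B(x,r)$, they satisfy $\rho_l^{1+\eta}\le\rho_l/2$, and none of the balls $B(x_l,\rho_l^{1+\eta})$ is light. Choose a disjoint subfamily whose five-fold enlargements cover them all.

If $B(x_l,\rho_l^{1+\eta})$ meets some $O_i$ with $d_i\ge\rho_l/2$, then $B(x_l,5\rho_l)$ lies in the $12d_i$-neighbourhood of $O_i$. Since $B(x,r)$ is light and $\sigma>v$, the union of these neighbourhoods has $\H^\sigma_\infty$ content at most $(25\kappa r)^\sigma$.

For the remaining $l$ in the subfamily, every $O_i$ meeting $B(x_l,\rho_l^{1+\eta})$ lies in $B(x_l,\rho_l)$. Disjointness gives $\sum_l(\kappa\rho_l^{1+\eta})^v\le\sum_id_i^v$, and so
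$$\sum_l\rho_l^\sigma\le r_0^v\sup_{l\ge l_0}\rho_l^{\sigma-(1+\eta)v}.$$
Letting $l_0\to\infty$ we obtain $c(r/2)^\sigma\le(25\kappa r)^\sigma$, contrary to the choice of $\kappa$. This proves the claim.

The claim produces nested light balls shrinking to a point of $W$. Some $O_i$ contains this point and so meets all of the balls. This is impossible, since their radii tend to zero.
\end{proof}

In the rest of this section we write $h=\theta^\delta$ and $W_h=W(\Psi_\theta,z)$. For $a>0$ we put
$$B_I(a):=B\big(\phi_I(z),(ar_I^s)^{1/\delta}\big).$$

\subsection{Statement 1}
Suppose that $\delta=s$ and $\sum h(n)=\infty$. We may assume that $h\le1$, and we ignore those $n$ with $h(n)=0$.

We first show that $\dim_H(W_h)=\delta$. Let $0<\sigma<\delta$ and $\eta>0$. There are infinitely many $n$ with $h(n)\ge n^{-2}$. For large such $n$ we have $\Psi_\theta(I)^{1/(1+\eta)}\ge r_I$ whenever $|I|=n$, so the balls with these radii and centres $\phi_I(z)$ cover $X$. By \eqref{P2}, $\H^\sigma_\infty(X\cap B(x,r))\gtrsim r^\sigma\H^\sigma_\infty(X)$, and $\H^\sigma_\infty(X)>0$. Lemma \ref{transfer} gives $\dim_H(W_h)\ge\sigma/(1+\eta)$. Now let $\sigma\to\delta$ and $\eta\to0$.

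It remains to show that $\H^s(X\setminus W_h)=0$. The argument is that of the dynamical Borel--Cantelli lemma \cite{CK}. Choose a prefix $K_n$ of $\zeta$ with $r_{K_n}\asymp\theta(n)$ and $r_{IK_n}\le r_I\theta(n)$ for all $I$. Let $E_n=\bigcup_{|I|=n}[IK_n]$, so that $\pi(\limsup E_n)\subset W_h$. For $|J|\le n<n'$ we have $\P(E_n\cap[J])\asymp\P([J])h(n)$ and
$$\P(E_n\cap E_{n'}\cap[J])\lesssim\P([J])\,h(n')\big(h(n)+\lambda_1^{s(n'-n)}\big).$$
The first term covers the case $n'\ge n+|K_n|$. In the opposite case all digits in positions $n+1,\ldots,n'$ are prescribed, which gives the second term. By Lemma \ref{BC}, $\P([J]\cap\limsup E_n)\gtrsim\P([J])$ for every $J$, and so $\P(\limsup E_n)=1$. The complement of $\limsup E_n$ can therefore be covered by cylinders $[I]$ with $\sum r_I^s$ arbitrarily small. Its image under $\pi$ is $\H^s$-null and contains $X\setminus W_h$. \qed

\subsection{Statement 2}
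Taking $\theta\equiv1$ and $\tau=s/\delta$, we see that statement 2 follows from the next proposition.

\begin{prop}\label{drop}
If $\delta<k$, then $\dim_H(W(r_I^\tau,z))<\delta$ for every $\tau>1$ and $z\in X$.
\end{prop}

We first show that small pieces of $X$ have large iterated sumsets. For $E\subset\R^d$, let $ME$ denote the $M$-fold sum $E+\cdots+E$.

\begin{lemma}\label{flat}
There is $c_1\in(0,1)$ such that no $X_I$ lies in the $c_1r_I$-neighbourhood of an affine subspace of dimension $k-1$.
\end{lemma}

\begin{proof}
Let $g_I=(\phi_I-\phi_I(z))/r_I$. If the lemma fails, there are words $I_n$ such that $g_{I_n}(X)$ lies within $1/n$ of an affine subspace $P_n$ of dimension $k-1$. By \eqref{P3} and the Arzel\`a--Ascoli theorem, we may assume that $P_n\to P$ and that $g_{I_n}\to g$ locally uniformly on $V$, together with first derivatives. The differentials of $g_{I_n}$ are similarities with norm bounded below, so $g'$ is everywhere invertible. Thus $g^{-1}(P)$ is an embedded $C^1$ submanifold of dimension $k-1$ containing $X$. This contradicts the definition of $k$.
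\end{proof}

\begin{lemma}\label{sums}
There is an integer $M\ge2$ such that $\cN(MX_K,ur_K)\gtrsim u^{-k}$ for all sufficiently long prefixes $K$ of $\zeta$ and all $u>0$.
\end{lemma}

\begin{proof}
Take a $k$-dimensional $C^1$ submanifold containing $X$. Let $\Pi$ be the orthogonal projection onto its tangent space $T$ at $z$. If $K$ is long enough, then
$$|(x-y)-\Pi(x-y)|\le\tfrac12c_1|x-y|\qquad(x,y\in X_K).$$
Let $J$ be a word beginning with $K$. Then $X_J$ lies within $c_1r_J/2$ of a translate of $\Pi X_J$. By Lemma \ref{flat}, $\Pi X_J$ has width at least $c_1r_J$ in every direction of $T$. By John's ellipsoid theorem, its convex hull contains a ball of $T$ with some centre $o_J$ and radius $c_1r_J/(2k)$.

Choose $\lambda\in(0,1)$ with $r_{Ji}\ge\lambda r_J$ for all $J$ and $i$, and put $c_2=\lambda c_1/(4k)$. Let $\mathcal S(\rho)$ be the set of words $J$ beginning with $K$ for which $\lambda\rho<r_J\le\rho$. Let $J\in\mathcal S(\rho)$ and $\rho'=c_2\rho$. Each point of $\Pi X_J$ is within $\rho'$ of $o_{J'}$ for some $J'\in\mathcal S(\rho')$ extending $J$. Comparing support functions, we see that the convex hull of these points $o_{J'}$ contains the ball of $T$ with centre $o_J$ and radius $2c_2\rho-\rho'=c_2\rho$.

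Fix $M\ge c_2^{-4}$. Suppose that $v\in T$ and $J_1,\ldots,J_M\in\mathcal S(\rho)$ satisfy
\begin{equation}\label{invariant}
\Big|v-\sum_{i=1}^Mo_{J_i}\Big|\le Mc_2\rho .
\end{equation}
Then $v=\sum v_i$ with $v_i\in T$ and $|v_i-o_{J_i}|\le c_2\rho$. So we can choose independent random extensions $J_i'\in\mathcal S(\rho')$ of $J_i$ with $\E\,o_{J_i'}=v_i$. Each $o_{J_i'}$ takes values in a set of diameter at most $\rho$, whence $\E|v-\sum o_{J_i'}|^2\le M\rho^2$. Since $\sqrt M\rho\le Mc_2\rho'$, some choice of the $J_i'$ satisfies \eqref{invariant} with $\rho'$ in place of $\rho$.

Start from $J_1=\cdots=J_M=K$ and $\rho=r_K$, and iterate. In the limit we find that $\Pi(MX_K)$ contains a ball of $T$ of radius $Mc_2r_K$. The lemma follows.
\end{proof}

Pl\"unnecke's inequality \cite[Chapter 6]{TV} states that $\#(MB)\,(\#A)^{M-1}\le(\#(A+B))^M$ for finite non-empty sets $A,B\subset\mathbb Z^d$. Rounding to the $\rho$-grid gives, for bounded non-empty $A,B\subset\R^d$,
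\begin{equation}\label{PR}
\cN(MB,\rho)\,\cN(A,\rho)^{M-1}\lesssim\cN(A+B,\rho)^M .
\end{equation}

\begin{proof}[Proof of Proposition \ref{drop}]
Put $\epsilon=(k-\delta)/(2M)$ and $\beta=(\tau-1)/2$. Choose an integer $L$ so large that $L\ge1/\alpha$, $L\epsilon\ge d^2+\epsilon$ and $L\delta>\epsilon$. Put $\gamma=\beta/L$. Let $r=2^{-n}$ with $n$ large, and set
$$\mathcal I_n=\{I:r/2<r_I\le r\},\qquad u=r^\gamma,\qquad\rho_j=r^{1+\beta}u^j\quad(0\le j\le L).$$
Thus $\rho_L=r^\tau$. Implied constants below do not depend on $n$.

For $j<L$ and a cube $Q$ of the $\rho_j$-grid, let $Q^*$ be the closed $\rho_j$-neighbourhood of $Q$. Call $Q$ \emph{crowded} if $\cN(X\cap Q^*,\rho_{j+1})>u^{-\delta-\epsilon}$. By \eqref{box}, the number of crowded cubes of side $\rho_j$ is
\begin{equation}\label{crowded}
\lesssim\rho_{j+1}^{-\delta}u^{\delta+\epsilon}=\rho_j^{-\delta}u^\epsilon .
\end{equation}
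Let $P$ be the set of points $\phi_I(z)$, $I\in\mathcal I_n$, that lie in no crowded cube of any size. We will show that
\begin{equation}\label{thin}
\cN(P,\rho_L)\lesssim\rho_L^{-\delta}u^\epsilon .
\end{equation}

The matrices $\phi_I'(z)/r$, $I\in\mathcal I_n$, are bounded. So we can split $\mathcal I_n$ into $\O(u^{-d^2})$ classes, within each of which the matrices $\phi_I'(z)$ differ by at most $ur$. Fix a class, and let $\Lambda=\phi_I'(z)$ for one of its words. This is a similarity of norm $\asymp r$. Let $P'$ be the set of points of $P$ arising from the class.

Fix $j<L$. Choose a prefix $K$ of $\zeta$ with $r_K\asymp\rho_j/r$ and $r_{IK}\le\rho_j$ for all $I\in\mathcal I_n$. Note that $r_K\lesssim r^\beta$, so $K$ is long. For $I$ in our class and $x\in X_K$, \eqref{P3} gives
$$|\phi_I(x)-\phi_I(z)-\Lambda(x-z)|\lesssim r\,r_K^{1+\alpha}+ur\,r_K\lesssim\rho_j(r^{\alpha\beta}+u)\lesssim\rho_{j+1}.$$
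Let $Q$ be a cube of the $\rho_j$-grid that meets $P'$, and let $A=P'\cap Q$. If $\phi_I(z)\in Q$, then $\phi_I(X_K)\subset X\cap Q^*$. Therefore $A+\Lambda(X_K-z)$ lies within $\O(\rho_{j+1})$ of $X\cap Q^*$. As $Q$ is not crowded,
$$\cN(A+\Lambda X_K,\rho_{j+1})\lesssim u^{-\delta-\epsilon}.$$
On the other hand, Lemma \ref{sums} gives $\cN(M(\Lambda X_K),\rho_{j+1})\gtrsim u^{-k}$. By \eqref{PR},
$$\cN(A,\rho_{j+1})^{M-1}\lesssim u^{k-M(\delta+\epsilon)}=u^{-(M-1)\delta+M\epsilon}.$$
Hence $\cN(A,\rho_{j+1})\lesssim u^{-\delta+\epsilon}$. Summing over $Q$,
$$\cN(P',\rho_{j+1})\lesssim u^{-\delta+\epsilon}\cN(P',\rho_j).$$
We iterate this over $j$, use \eqref{box} at scale $\rho_0$, and sum over the classes. This yields $\cN(P,\rho_L)\lesssim\rho_L^{-\delta}u^{L\epsilon-d^2}$, which proves \eqref{thin}.

By \eqref{crowded} and \eqref{thin}, the balls $B(\phi_I(z),r_I^\tau)$, $I\in\mathcal I_n$, are covered by a family consisting, for each $0\le j\le L$, of $\O(\rho_j^{-\delta}u^\epsilon)$ sets of diameter $\O(\rho_j)$. Let $\sigma=\delta-\epsilon\gamma/(2\tau)>0$. Since $\rho_j\ge r^\tau$, the sum of the $\sigma$th powers of these diameters is $\O(2^{-n\epsilon\gamma/2})$. This is summable in $n$, and each $\mathcal I_n$ is finite. So $\H^\sigma(W(r_I^\tau,z))=0$.
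\end{proof}

\subsection{Statement 3}
\subsubsection{Necessity}
Suppose that \eqref{crit1} or \eqref{crit2} fails, and let $\mathcal M$ be the corresponding outer measure, $\H^\delta$ or $\H^\sigma_\infty$. Put $N_0=0$, and choose positive integers $N_j\ge2N_{j-1}$ with $\mathcal M(U_{N_j}(z))\le2^{-j}$. Define $h(n)=1/N_j$ for $N_{j-1}<n\le N_j$. Then $h$ is decreasing and $\sum h(n)=\infty$. But $W_h\subset\limsup_jU_{N_j}(z)$, so $\mathcal M(W_h)=0$. Hence $(\Phi,z)$ is not approximation regular.

\subsubsection{Sufficiency when $\H^\delta(X)>0$}
Assume \eqref{crit1}. For $0<a\le1$ we have $m(B_I(a))\asymp ar_I^s$. The words with $|I|\le\kappa N$ therefore contribute $\O(\kappa)$ to $m(U_N(z))$. Fix $\kappa>0$ small. By the Vitali covering lemma, for each large $N$ there is a set $G_N$ of words with $\kappa N<|I|\le N$ such that
\begin{equation}\label{GN}
\textrm{the balls }B_I(1/N),\ I\in G_N,\textrm{ are disjoint, and }\sum_{I\in G_N}r_I^s\asymp N .
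\end{equation}

Let $h$ be decreasing with $\sum h(n)=\infty$. Fix an integer $R\ge2$ with $\lambda_1^{\kappa R}\le\lambda_0^2$. Put $N_j=R^j$ and $e_j=\min\{1,N_jh(N_j)\}$. By Cauchy condensation, $\sum e_j=\infty$. This remains true if we keep only those large $j$ with $e_j\ge j^{-2}$. For these $j$ let
$$E_j=\bigcup_{I\in G_{N_j}}B_I(e_j/N_j).$$
Then $m(E_j)\asymp e_j$. Since $e_j/N_j\le h(|I|)$ for $I\in G_{N_j}$, we have $X\cap\limsup E_j\subset W_h$.

Let $i<j$, $I\in G_{N_i}$ and $J\in G_{N_j}$. By \eqref{P1},
$$r_J^s/N_j\lesssim\lambda_0^{2sN_i}\qquad\textrm{and}\qquad e_ir_I^s/N_i\gtrsim\lambda_0^{sN_i}/(i^2N_i).$$
So for large $i$ the ball $B_J(1/N_j)$ has smaller radius than $B:=B_I(e_i/N_i)$. If $B_J(e_j/N_j)$ meets $B$, then $B_J(1/N_j)$ lies in the three-fold enlargement of $B$. The disjointness in \eqref{GN} now gives $m(B\cap E_j)\lesssim e_jm(B)$. Summing over $I$, we get $m(E_i\cap E_j)\lesssim e_ie_j$. By Lemma \ref{BC},
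\begin{equation}\label{uniform}
m(W_h)\ge c_0,
\end{equation}
where $c_0>0$ does not depend on $h$.

Now fix a word $J$. By \eqref{P1} there is $C_J$ such that $\phi_J(X\cap B_I(a))\subset B_{JI}(C_Ja)$ for all $I$ and $a$. The function $h'(n)=h(n+|J|)/C_J$ is decreasing with divergent sum, and $\phi_J(W_{h'})\subset W_h$. Applying \eqref{uniform} to $h'$ and using \eqref{P2}, we obtain $m(W_h\cap X_J)\gtrsim c_0r_J^\delta$. By \eqref{density}, $W_h$ has full measure.

\subsubsection{Sufficiency when $\H^\delta(X)=0$}
Assume \eqref{crit2}, and let $h$ be decreasing with divergent sum. Let $\epsilon\in(0,1/2)$, and put
$$\sigma=\delta(1-\epsilon),\qquad L=\frac1{4s\epsilon\log(1/\lambda_0)},\qquad\eta=\frac3{sL\log(1/\lambda_1)}.$$
The words with $|I|\le L\log N$ contribute little to the content of $U_N(z)$, because
$$\sum_{|I|\le L\log N}(r_I^s/N)^{1-\epsilon}\lesssim N^{-1/2}\sum_{n\le L\log N}\lambda_0^{-s\epsilon n}\lesssim N^{-1/4}.$$
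Let $U_N'$ be the union of the sets $X\cap B_I(1/N)$ with $L\log N<|I|\le N$. Then $\H^\sigma_\infty(U_N')\ge c>0$ for all large $N$. For these words, $r_I^{s\eta}\lesssim N^{-3}$.

There are infinitely many $N$ with $h(2N)\ge N^{-2}$. Fix a word $J$, and take such an $N\ge|J|$. For $L\log N<|I|\le N$,
$$\Psi_\theta(JI)^\delta\gtrsim N^{-2}r_J^sr_I^s\gtrsim Nr_J^s\,r_I^{s(1+\eta)}.$$
If $N$ is large enough, then $\Psi_\theta(JI)^{1/(1+\eta)}\ge r_I^{s/\delta}$. So the balls with centres $\phi_{JI}(z)$ and these radii cover $\phi_J(U_N')$. This is a subset of $X_J$ whose content is $\gtrsim cr_J^\sigma$ by \eqref{P2}. Since the words $JI$ can be taken arbitrarily long, the balls $B(\phi_I(z),\Psi_\theta(I)^{1/(1+\eta)})$, $I\in\D^*$, satisfy the hypothesis of Lemma \ref{transfer}. Thus $\dim_H(W_h)\ge\sigma/(1+\eta)$. As $\epsilon\to0$ we have $\sigma\to\delta$ and $\eta\to0$. This completes the proof of Theorem \ref{main}. \qed

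\section{Proofs of Theorem \ref{ac} and Theorem \ref{typical}}\label{second}
\subsection{Proof of Theorem \ref{ac}}
By Theorem \ref{main}, \eqref{crit1} holds, so there are sets $G_N$ satisfying \eqref{GN}. Let $\nu_N$ be the measure that places mass $r_I^s/N$ at $\phi_I(z)$ for each $I\in G_N$. Let $\nu\ne0$ be a weak limit point of these measures, and let $f\ge0$ be continuous on $X$. The balls in \eqref{GN} are disjoint, have measure $\asymp r_I^s/N$, and have radii tending to zero. So $\int f\,d\nu\lesssim\int f\,dm$. Moreover,
$$\int f\,d\nu_N\lesssim\frac1N\sum_{\kappa N<|I|\le N}\int_{[I]}f\circ\pi\,d\P+o(1)\le\int f\,d\mu+o(1).$$
Hence $\nu$ is absolutely continuous with respect to both $m$ and $\mu$.

For Borel $Z\subset X$ write $Z_J=X\cap\phi_J^{-1}(Z)$. The Gibbs property and \eqref{P1} give
\begin{equation}\label{qb}
\P([J]\cap\pi^{-1}Z)\asymp\P([J])\,\mu(Z_J).
\end{equation}
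Suppose that $m(Z)=0<\mu(Z)$. By martingale convergence, there are words $J$ for which $\P([J]\setminus\pi^{-1}Z)/\P([J])$ is arbitrarily small. By \eqref{qb} applied to $X\setminus Z$, the set $\bigcup_JZ_J$ has full $\mu$ measure. It is $m$-null by \eqref{P2}. This contradicts the existence of $\nu$.

Conversely, suppose that $\mu(Z)=0$. Then $\nu(Z_J)=0$ for all $J$, by \eqref{qb}. Let $E=\{d\nu/dm>0\}$, so that $m(E)>0$ and $m(E\cap Z_J)=0$. It follows that $m(Z\cap\phi_J(E))=0$ for all $J$. The set $\bigcup_J\phi_J(E)$ has full measure by \eqref{density}, so $m(Z)=0$. \qed

\subsection{Proof of Theorem \ref{typical}}
By a theorem of Falconer and Solomyak \cite{Fal88,Sol}, $\delta=\min\{s,d\}$ for almost every $\t$. In view of statement 1 of Theorem \ref{main}, we may assume that $s>d$. In this proof $r_I$ denotes $\|A_I\|$, which differs from $\Diam(X_I)$ by a factor depending only on $\t$. We take $\P([I])=r_I^s$.

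Let $\t$ be a standard Gaussian vector. Let $\omega\ne\omega'$ be sequences with longest common prefix $K$, followed by the digits $i\ne j$. Then $\pi_\t(\omega)-\pi_\t(\omega')=A_K\Gamma\t$ for a linear map $\Gamma$. Evaluating at the vector with $t_i=\xi=-t_j$ and all other entries zero gives
$$\xi\cdot\Gamma\t\ge2\Big(1-\sum_{n\ge1}\max_l\|A_l\|^n\Big)|\xi|^2\gtrsim|\xi|^2 .$$
So $Y=\pi_\t(\omega)-\pi_\t(\omega')$ is a centred Gaussian vector with covariance at least a constant times $r_K^2\,\mathrm{Id}$. Let $g_\rho$ be the centred Gaussian density with covariance $\rho^2\,\mathrm{Id}$. Then, for some $c>0$,
\begin{equation}\label{gauss}
\E\,g_\rho(Y)\lesssim r_K^{-d}\qquad\textrm{and}\qquad0\le\E\,e^{i\xi\cdot Y}\le e^{-cr_K^2|\xi|^2}.
\end{equation}
As $K$ runs over the prefixes of any one sequence, $r_K$ decreases geometrically, and hence
\begin{equation}\label{geom}
\sum_Kr_K^{s-d}\lesssim1\qquad\textrm{and}\qquad\sum_Kr_K^se^{-cr_K^2|\xi|^2}\lesssim(1+|\xi|)^{-s}.
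\end{equation}
In particular $\E|\hat\mu(\xi)|^2\lesssim(1+|\xi|)^{-s}$. So almost surely $\mu\in L^2$ and $\L(X)>0$, and it remains to verify \eqref{crit1}.

Let $N$ be a large power of $2$. For $N/2<|I|\le N$ put $w_I=r_I^s/N$, so that $\sum w_I=1/2$. Partition these words into classes $\C$ according to the dyadic number $\rho_\C$ with $\rho_\C/2<w_I^{1/d}\le\rho_\C$. In the discrete case, subdivide each class according to the matrix $A_I$. In either case there are $\O(1)$ classes for each value of $\rho_\C$, and $\O(N)$ classes in all. Any sequence has $\O(1)$ prefixes in a given class. Therefore, for every word $K$, including the empty word,
\begin{equation}\label{classmass}
\sum_{J\in\C,\ J\textrm{ begins with }K}w_J\lesssim r_K^s/N .
\end{equation}
Let $\nu_\C$ place mass $w_I$ at $\phi_I(z)$ for each $I\in\C$, and put
$$S_N=\sum_{\rho_{\C'}\le\rho_\C}\int g_{\rho_\C}*\nu_{\C'}\,d\nu_\C .$$
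Let $F$ be the sum of the indicator functions of sets $X\cap B(\phi_I(z),\rho)$ with $\rho\asymp w_I^{1/d}$, one for each of our words. Then $\int F\gtrsim1$ and $\int F^2\lesssim S_N$, with constants depending on $\t$. By Cauchy--Schwarz, $\L(U_{N'}(z))\gtrsim1/S_N$ for $N\le N'<2N$. It therefore suffices to show that $\sup_NS_N<\infty$ almost surely.

Let $\rho_*=e^{-\sqrt N}$. For large $N$ this exceeds every $\rho_\C$ and every $\Diam(X_I)$. Since $\mu/2=\sum w_I\,\mu\circ\phi_I^{-1}$, replacing each $g_{\rho_\C}$ in $S_N$ by $g_{\rho_*}$ gives a sum that is $\lesssim\int g_{2\rho_*}*\mu\,d\mu\le\|\mu\|_2^2$, for every $z$. By Parseval's formula and Cauchy--Schwarz, the error in this replacement is at most
\begin{equation}\label{error}
\sum_{\rho_{\C'}\le\rho_\C}\sqrt{\mathcal E(\C,\rho_\C)\,\mathcal E(\C',\rho_\C)},\qquad\mathcal E(\C,\rho):=(2\pi)^{-d}\int|\hat\nu_\C|^2(\hat g_\rho-\hat g_{\rho_*})\,d\xi .
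\end{equation}
In the discrete case a change of $z$ merely translates each $\nu_\C$, so \eqref{error} does not depend on $z$. For both statements we may therefore take $z=\pi_\t(\zeta)$.

Consider pairs $I,J\in\C$. Those for which $J$ is a prefix of $I\zeta$ have total weight $\sum w_Iw_J\lesssim\rho_\C^d/N$. For any other pair, the longest common prefix $K$ of $I\zeta$ and $J\zeta$ is a prefix of $J$. By \eqref{classmass}, the pairs with given $I$ and $K$ have weight $\O(w_Ir_K^s/N)$. Combining this with \eqref{gauss} and \eqref{geom}, we obtain two estimates for $\rho_\C\le\rho\le\rho_*$. First,
\begin{equation}\label{near}
\mathcal E(\C,\rho)\le\int g_\rho*\nu_\C\,d\nu_\C\lesssim\frac{(\rho_\C/\rho)^d}N+Z_{\C,\rho},
\end{equation}
where $Z_{\C,\rho}\ge0$ and $\E Z_{\C,\rho}\lesssim N^{-2}$. Second, $\E|\hat\nu_\C(\xi)|^2\lesssim\rho_\C^d+(1+|\xi|)^{-s}$. We have $0\le\hat g_\rho-\hat g_{\rho_*}\le\min\{\hat g_\rho,(\rho_*|\xi|)^a\}$ with $a=\min\{1,(s-d)/2\}$, and so
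\begin{equation}\label{far}
\E\,\mathcal E(\C,\rho)\lesssim(\rho_\C/\rho)^d+\rho_*^a .
\end{equation}

There are $\O(N\log N)$ terms in \eqref{error} with $\rho_{\C'}\ge N^{-10}\rho_\C$. By \eqref{near}, their sum is at most a constant times
$$\frac1N\sum_{\rho_{\C'}\le\rho_\C}(\rho_{\C'}/\rho_\C)^{d/2}=\O(1),$$
plus a non-negative random variable of expectation $\O(N^{-1/2}\log N)$. By \eqref{far} and Cauchy--Schwarz, each of the other $\O(N^2)$ terms has expectation $\O(N^{-5})$. The quantities $N^{-1/2}\log N$ and $N^{-3}$ are summable over powers of $2$. Hence $\sup_NS_N<\infty$ almost surely. \qed

\section{Further directions}\label{final}
Outside the case $\delta=k<s$, Theorem \ref{main} expresses approximation regularity in terms of dimensions alone. Theorem \ref{cf} shows that within this case it depends on fine arithmetic information, which is detected neither by dimension nor by the smoothness of $\mu$. Conditions \eqref{crit1} and \eqref{crit2} may therefore be hard to check for a particular system. For instance, by Theorem \ref{ac}, verifying \eqref{crit1} for $\{2x/3,\,2x/3+1\}$ would prove that the corresponding Bernoulli convolution is absolutely continuous. We leave two questions open.
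\begin{enumerate}
\item When $\delta=k<s$, can the approximation regularity of $(\Phi,z)$ depend on $z$? If it cannot, then the discreteness assumption in Theorem \ref{typical} is unnecessary.
\item Is there an approximation regular pair with $\delta=k<s$ and $\H^k(X)=0$?
\end{enumerate}

\end{document}
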